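\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{prop*}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Conformal blocks in even dimensions]{The Residue Recursion for Conformal Blocks\\ in Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
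\keywords{conformal blocks, Zamolodchikov recursion, generalised Verma modules, Shapovalov form}

\begin{abstract}
Conformal blocks have poles in the scaling dimension of the exchanged field. In odd spacetime dimensions these poles are simple, and their residues lead to a recursion which determines the blocks. In even dimensions double poles occur, and no general form of the recursion has been known. We establish it in every even dimension $d\geq4$, for arbitrary tensor or spinor representations of the external and the exchanged fields. The principal part at a double pole is expressed, with explicit coefficients, through three blocks of higher scaling dimension.
\end{abstract}
\maketitle

\section{Introduction}
The idea of reconstructing a conformal block from its poles goes back to Zamolodchikov's work \cite{Z} on the Virasoro algebra. Kos, Poland and Simmons-Duffin \cite{KPS1,KPS2} transferred it to four--point functions of scalar fields in $d$ dimensions, where it has become a standard tool of the numerical conformal bootstrap. One views the block as a function of the scaling dimension $\Delta$ of the exchanged field. Poles occur where the corresponding generalised Verma module acquires null vectors, and the residue at a simple pole is a block of higher scaling dimension. Together with the limit $\Delta\to\infty$, this determines the blocks order by order in a radial coordinate.

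Penedones, Trevisani and Yamazaki \cite{PTY} extended the method to fields with spin and located the possible poles in all dimensions. Erramilli, Iliesiu and Kravchuk \cite{EIK} found closed formulae for all ingredients of the recursion for $d=3$. These recursions rely on the poles being simple, which fails if $d$ is even. For scalar external fields one can get around this by a limit from non--integral $d$, see \cite[Section 2.2]{Behan}, and the collisions of poles are analysed in \cite{IS}. Spinning blocks in even dimensions can be computed by other means, for example by weight shifting operators \cite{KKS} or from the Casimir equation \cite{Kr}. However, as pointed out in \cite[Section 8]{EIK}, a general theory of the residue recursion for even $d$ has been missing.

In this article we solve this problem. For all even $d\geq4$ and all spins, we determine the principal part of a block at each of its poles. At a double pole it involves three other blocks (Theorem \ref{3.2}), and the resulting recursion is Theorem \ref{3.3}. No continuation in $d$ is used, so spinors and chiral tensors are included. The coefficients are obtained from explicit products of Gamma functions and from Clebsch--Gordan decompositions for $\Spin(d)$.

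To prove this, we deform $\Delta$ by a parameter $t$ and glue the given Verma module to three others, along poles in $t$, in such a way that the invariant form of the glued module stays non--degenerate at $t=0$. The block of the glued module then has no pole, and for $t\neq0$ it is a sum of four ordinary blocks. The glued modules are modelled on the self--dual modules with Verma flags of \cite{CI} and on their deformations in \cite{So}. The gluing maps are related to the flat versions of the detour operators and gauge companions of Branson and Gover \cite{BG}. We do not need results from these three papers.

We control the invariant forms in momentum space, as was done for simple poles in \cite{EIK}. The preparatory material in \ref{2.2}--\ref{2.5} is known at least in special cases, and we prove it in the form we need.

\section{Conformal blocks and lattices in sums of Verma modules}\label{2}

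\subsection{Verma modules and symbols}\label{2.1}
Let $d=2m\geq4$. We write $e$ for the first standard basis vector of $\R^d$, $\Spin(d-1)$ for its stabiliser, and put $\eta=\diag(\eta_a)=\diag(1,-1,\dots,-1)$. The irreducible unitary representation of $\Spin(d)$ with highest weight $\ell$ is denoted by $V_\la$, where $\la_i=\ell_i+m-i$. Its restriction to $\Spin(d-1)$ is multiplicity free. We call the components \emph{types} and label them by their highest weights plus half the sum of the positive roots. The types are then the tuples $\mu$ with $\mu_i\in\la_1+\frac12+\Z$ and
$$
\la_1>\mu_1>\la_2>\dots>\la_{m-1}>\mu_{m-1}>|\la_m|.
$$
Up to additive constants, the Casimir eigenvalues are $|\la|^2$ and $|\mu|^2$. We write $\epsilon_i$ for the standard basis of weights. Recall that the multiplicity of $V_{\la'}$ in a product $Z\otimes V_\la$ is at most that of the weight $\la'-\la$ in $Z$.

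Twisting $V=V_\la$ by the reflection in $e^\perp$ gives a representation $V^\theta$ on the same space, with the same action of $\Spin(d-1)$. Its label $\la^\theta$ is obtained by changing the sign of $\la_m$.

Throughout, $\Delta=\nu+m$. The generalised Verma module $M(\la,\nu)$ of the conformal algebra $\mathfrak g$ is the space $\C[p_1,\dots,p_d]\otimes V$ with the operators
\begin{gather*}
P_a=p_a,\qquad D=\Delta+E,\qquad J_{ab}=p_b\partial_a-p_a\partial_b+S_{ab},\\
K_a=2(\Delta+E)\partial_a-p_a\partial^2+2\textstyle\sum_bS_{ab}\partial_b.
\end{gather*}
Here $E$ is the Euler operator and $S_{ab}$ is the action of $J_{ab}$ on $V$. One has $[K_a,P_b]=2\de_{ab}D+2J_{ab}$. For real $\nu$, the inner product $(\ ,\ )$ of $V$ extends uniquely to a sesquilinear form $\langle\ ,\ \rangle$ for which $P_a$ and $K_a$ are adjoint to each other. This is the \emph{Shapovalov form}. It is Hermitian, different degrees are orthogonal, and its Gram matrices are polynomial in $\nu$. Formulae involving adjoints are read for real $\nu$ and then continued meromorphically.

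A \emph{symbol} of degree $n$ from $V'$ to $V$ is a $\Spin(d)$--equivariant map $\ph:\R^d\setminus0\to\Hom(V',V)$ which is positively homogeneous of degree $n$. It is determined by $n$ and by its value at $e$, which can be any $\al\in\Hom_{\Spin(d-1)}(V',V)$. Expanding into spherical harmonics, we get a finite sum $\ph=\sum_jY_j(p)(p^2)^{(n-j)/2}$ with harmonic polynomial symbols $Y_j$ of degree $j$. We put $\al^{(j)}:=Y_j(e)$. A polynomial symbol is the same thing as an equivariant map $V'\to S^n\C^d\otimes V\subset M(\la,\nu)$.

For real $n$, we let $\ph^\dagger(p):=\ph(\eta p)^*$. This is the symbol from $V^\theta$ to $V'^\theta$ with value $\al^*$ at $e$, and it is polynomial if $\ph$ is.

\subsection{Conformal blocks and their limit for large $\Delta$}\label{2.2}
A pair of external fields enters through the tensor product $W$ of their $\Spin(d)$--representations and the difference $\Delta_{12}\in\R$ of their scaling dimensions. Three--point structures correspond to elements $\al\in\Hom_{\Spin(d-1)}(V,W)$, see \cite{KS}. With the exchanged field at $0$ and the external fields at $x$ and $\infty$, the three--point function is the symbol $F(x)$ of degree $-\Delta-\Delta_{12}$ with $F(e)=\al$. Evaluating it on descendants gives the map
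$$
A:M(\la,\nu)\to W,\qquad A(f\otimes v):=(f(-\partial)F)(e)v,
$$
which depends polynomially on $\nu$. Homogeneity and equivariance of $F$ give the Ward identities
\begin{equation}\label{ward}
A P_1=A D+\Delta_{12}A,\qquad A P_a=A J_{1a}-S^W_{1a}A\quad(a>1).
\end{equation}
For a polynomial symbol $\ph$ from $V'$ to $V$ we put
$$
\al*\ph:=A\circ\ph\in\Hom_{\Spin(d-1)}(V',W).
$$
This depends on $\nu$, and a closed formula for it is given in \eqref{star} below.

We use the radial frame of \cite{HR}, with external fields at $\pm e$ and $\pm rke$ for $k\in\Spin(d)$. Passing from the points $(e,\infty)$ to $(e,-e)$ replaces $A$ by $\hat A:=A\,2^De^{-K_1}$. The second pair of fields, with a three--point structure $\be$, gives $\hat B:M(\la,\nu)\to W'$ in the same way. Up to a kinematical factor which is independent of the exchanged field, the \emph{conformal block} is the $\Hom(W',W)$--valued series
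$$
G_\la(\nu;\al,\be):=\sum_{N\geq0}r^{\Delta+N}\hat A_N\,k\,\hat B_N^*=:(4r)^\Delta h_\la(\nu;\al,\be).
$$
The subscript denotes restriction to degree $N$, and the adjoint refers to the Shapovalov form. Thus $h_\la$ is a power series in $r$ whose coefficients are rational in $\nu$. All statements about blocks below are meant coefficientwise, with $k$ and the external fields fixed.

The following limit was computed in \cite{KPS1,KPS2} for scalars and in \cite{EIK} for $d=3$.

\begin{prop*}
As $\nu\to\infty$, the series $h_\la(\nu;\al,\be)$ tends to
$$
h^\infty_\la(\al,\be):=\frac{\al\, k\,\be^*}{(1-r^2)^{m-1}\sqrt{(1+r^2)^2-4r^2(e\cdot ke)^2}}.
$$
\end{prop*}
\begin{proof}
Conjugation by $2^De^{-K_1}$ maps $P_1-K_1$ to $2(P_1-D)$, and $P_a+K_a$ to $2(P_a-J_{1a})$ for $a>1$. So \eqref{ward} gives $\hat A(P_a-\eta_aK_a)=X_a\hat A$ with endomorphisms $X_a$ of $W$ that do not depend on $\nu$. In the variables $\xi=p/\sqrt{2\Delta}$ we have
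$$
P_a/\sqrt{2\Delta}=\xi_a,\qquad K_a/\sqrt{2\Delta}=\partial/\partial\xi_a+O(\Delta^{-1}).
$$
Hence on $\C[\xi]\otimes V$ the Shapovalov form tends to the Fischer inner product. By induction on the degree, $2^{-\Delta}\hat A$ tends to the unique map which extends $\al$ and vanishes on the images of all $\xi_a-\eta_a\partial/\partial\xi_a$. This is $\al$ tensored with the Fischer pairing with $\exp(\frac12\xi\cdot\eta\xi)$. The same holds for $\hat B$. By the formula for the pairing of two Gaussians, the limit is $\det(1-r^2\eta k\eta k^{-1})^{-1/2}\al k\be^*$. It remains to note that $\eta k\eta k^{-1}$ is a plane rotation by twice the angle between $e$ and $ke$.
\end{proof}

\subsection{Intertwining symbols}\label{2.3}
The formulae of \ref{2.1} also define an action of $\mathfrak g$ on smooth $V$--valued functions. Let $\ph$ be a symbol of degree $\nu'-\nu$ from $V_{\la'}$ to $V_\la$, and let $K'_a$ refer to $(\la',\nu')$. Then
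\begin{gather}
K_a(\ph f)=(K_a\ph)f+\ph K'_af,\label{leib}\\
\textstyle\sum_ap_aK_a\ph=(\nu'^2+|\la'|^2-\nu^2-|\la|^2)\ph.\label{cas}
\end{gather}
Indeed, the two sides of \eqref{leib} differ by $2\sum_b(J_{ab}\ph-\ph S'_{ab})\partial_bf$, which vanishes by equivariance. For \eqref{cas}, one expands the Casimir operator $-\sum_{a<b}J_{ab}^2$ to get $\sum p_aK_a=E^2+2\nu E-\sum_{a<b}(J_{ab}^2-S_{ab}^2)$. We call $\ph$ \emph{singular} if $K_a\ph=0$ for all $a$. By \eqref{leib}, multiplication by $\ph$ then intertwines the two actions of $\mathfrak g$.

\begin{lem*}
Suppose that $\la$ and $\la'=\la\pm n\epsilon_j$, with $n\geq1$, are labels of representations. Up to a factor, there is exactly one non--zero polynomial symbol of degree $n$ from $V_{\la'}$ to $V_\la$. It is singular if $(\nu+n)^2+|\la'|^2=\nu^2+|\la|^2$.
\end{lem*}
\begin{proof}
The product $\C^d\otimes V_\la$ is the sum of those $V_{\la\pm\epsilon_i}$ which exist, so $V_{\la'}$ occurs in $(\C^d)^{\otimes n}\otimes V_\la$. The weight $\pm n\epsilon_j$ occurs only once in $(\C^d)^{\otimes n}$, namely in $S^n\C^d$. This proves the first claim. Under the condition on $\nu$, formula \eqref{cas} shows that the $K_a\ph$ define an equivariant map $V_{\la'}\to Z\otimes V_\la$, where $Z$ is the kernel of $\C^d\otimes S^{n-1}\C^d\to S^n\C^d$. As $\pm n\epsilon_j$ is not a weight of $Z$, this map is zero.
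\end{proof}

Next, let $R_\la(\nu)$ be the symbol of degree $2\nu$ from $V$ to $V^\theta$ whose value at $e$ acts on the type $\mu$ by
\begin{equation}\label{R}
R_\mu:=4^{-\nu}\,\frac{\prod_{i=1}^{m-1}\Gamma(\nu+\frac12+\mu_i)\Gamma(\nu+\frac12-\mu_i)}{\prod_{i=1}^{m}\Gamma(\nu+1+\la_i)\Gamma(\nu+1-\la_i)}.
\end{equation}
In terms of Pochhammer symbols, this reads as
\begin{equation}\label{RQ}
\begin{gathered}
R_\mu=\frac{4^{-\nu}Q_\mu(\nu)}{\Gamma(\nu+1+\la_1)\Gamma(\nu+1-|\la_m|)},\\
Q_\mu:=\prod_{i<m}(\nu+1+|\la_{i+1}|)_{\mu_i-|\la_{i+1}|-1/2}\,(\nu+1-\la_i)_{\la_i-\mu_i-1/2}.
\end{gathered}
\end{equation}
In particular, $R_\la(\nu)$ is entire in $\nu$. Put
$$
\cP_\la(\nu):=\textstyle\prod_{i=1}^m(\nu^2-\la_i^2),\qquad \varsigma:=(-1)^{m-1+2\la_1}.
$$
The reflection formula for the Gamma function gives
\begin{equation}\label{RR}
R_\la(\nu)R_{\la^\theta}(-\nu)=\frac{\varsigma\sin^2\pi(\nu-\la_1)}{\pi^2\,\cP_\la(\nu)}\,\id.
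\end{equation}
The next proof is a form of the spectrum generating argument, compare \cite{Mack,BOO}.

\begin{prop*}
The symbol $R_\la(\nu)$ is singular for $(\la^\theta,-\nu)$, so it intertwines the actions with parameters $(\la,\nu)$ and $(\la^\theta,-\nu)$.
\end{prop*}
\begin{proof}
Write $R=R_\la(\nu)$. It suffices to show that $K_aR$ vanishes at $e$, and for $a=1$ this is \eqref{cas}. For $a>1$, the generator $J_{a1}$ acts by $S_{a1}$ on $V$ and by $-S_{a1}$ on $V^\theta$. So at $e$ we have $\partial_aR=S_{a1}R+RS_{a1}$ and $\partial_1R=2\nu R$, whence
$$
\tfrac12K_aR=(m+\nu-1)\partial_aR-2\nu S_{a1}R+\textstyle\sum_{b>1}S_{ab}\partial_bR.
$$
Consider the component mapping the type $\mu'$ to the type $\mu$. It vanishes unless $\mu'=\mu$ or $\mu'=\mu\pm\epsilon_i$. Put $\kappa=\frac12(|\mu'|^2-|\mu|^2)$. Expanding the Casimir operator of $\Spin(d-1)$ on $\C^{d-1}\otimes V$ shows that on this component the last sum equals $(\kappa-m+1)\partial_aR$. We are left with the component of $S_{a1}$, multiplied by $(\nu+\kappa)R_\mu-(\nu-\kappa)R_{\mu'}$. This factor vanishes by \eqref{R}.
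\end{proof}

\subsection{A formula for the Shapovalov form}\label{2.4}
Consider the cone
$$
\Omega:=\{(p_1,iq):p_1\in\R,\ q\in\R^{d-1},\ p_1>|q|\}\subset\C^d.
$$
On $\Omega$ we have $p^2>0$ and $\bar p=\eta p$. Symbols, and the identities between them, continue analytically from $e$ to $\Omega$, and there $\ph^\dagger(p)=\ph(p)^*$. Let $\cL F(x)$ be the Laplace transform $\int_\Omega F(p)e^{-p\cdot x}dp$, for $x$ near $e$. For a suitable normalisation of Lebesgue measure, and any harmonic polynomial $Y$ of degree $j$,
\begin{equation}\label{riesz}
\cL\big(Y(p)(p^2)^z\big)=2^{2z+j}\,\Gamma(z+1)\Gamma(z+m+j)\,Y(x)(x^2)^{-z-m-j}.
\end{equation}
For $j=0$ this is the classical Riesz integral, and the general case follows by applying $Y(-\partial)$. We use \eqref{riesz} to continue $\cL$ meromorphically in $z$. Thus $\cL$ maps the symbol of degree $\sigma-d$ with value $\al$ at $e$ to the symbol of degree $-\sigma$ with value
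$$
\bG(\sigma)\al:=2^{\sigma-d}\textstyle\sum_j\Gamma\big(\frac{\sigma-j}2+1-m\big)\Gamma\big(\frac{\sigma+j}2\big)\al^{(j)}.
$$
Since $\cL$ turns $p_a$ into $-\partial_a$, we get for a polynomial symbol $\ph$ of degree $n$
\begin{equation}\label{star}
\al*\ph=\bG(\sigma+n)\big((\bG(\sigma)^{-1}\al)\circ\ph(e)\big),\qquad\sigma=\Delta+\Delta_{12}.
\end{equation}

The following result says that $R_\la(\nu)$ is the two--point function in momentum space. Integral formulae of this kind are classical, see \cite{GK}, and for $d=4$ see \cite{Mack}.

\begin{prop*}
For $f,g\in M(\la,\nu)$ we have
$$
\langle e^{K_1}f,e^{K_1}g\rangle=\cL\big((R_\la(\nu)f,g)\big)(e).
$$
\end{prop*}
\begin{proof}
We may take $\nu$ real and large. On products of polynomials with $e^{-p_1/2}$, put $b(f,g):=\int_\Omega(R_\la(\nu)f,g)dp$. On $\Omega$ the formal adjoints of $p_a$ and $\partial_a$ are $\eta_ap_a$ and $-\eta_a\partial_a$. It follows that the formal adjoint of $K_a$ is $\eta_a$ times the operator $K_a$ for $(\la^\theta,-\nu)$. There are no boundary terms for large $\nu$, so Proposition \ref{2.3} shows that the $b$--adjoints of $P_a$ and $K_a$ are $\eta_aP_a$ and $\eta_aK_a$.

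Let $\tau$ be the anti--automorphism of $\mathfrak g$ exchanging $P_a$ and $K_a$. The Weyl element $w=e^{-K_1}e^{-P_1}e^{-K_1}$ of the $\mathfrak{sl}_2$--triple $(P_1,2D,-K_1)$ exchanges $P_a$ and $\eta_aK_a$. So on real elements the $b$--adjoint is the anti--automorphism $\tau'=\Ad(w)\tau$, which fixes $P_1$ and $K_1$. For $C=e^{-P_1/2}e^{-K_1}$ we get
$$
\tau'\Ad(C)=\Ad(e^{P_1/2}e^{K_1})\tau'=\Ad(C)\tau.
$$
By uniqueness, $b(Cf,Cg)=c(\nu)\langle f,g\rangle$ for a scalar $c(\nu)$, and we have to show that $c=1$.

Taking $f,g\in V$ gives $R_\la(\nu)(e)=c(\nu)\bG(2\Delta)^{-1}\id$, with $\id$ viewed as a map $V\to V^\theta$. If $\id^{(j)}\neq0$, then the harmonic polynomials of degree $j$ have the weight $\la^\theta-\la$ and occur in $V^*\otimes V^\theta$. Thus $j/2\in\{|\ell_m|,|\ell_m|+1,\dots,\ell_1\}$. Comparing with \eqref{RQ}, we see that $Q_\mu/c$ is the eigenvalue on $\mu$ of
$$
\textstyle\sum_j(\nu+m+\frac j2)_{\ell_1-j/2}\,(\nu+1-\frac j2)_{j/2-|\ell_m|}\,\id^{(j)}.
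$$
So $Q_\mu/c$ is a monic polynomial of degree $\ell_1-|\ell_m|$, as is $Q_\mu$. The $Q_\mu$ have no common zero, since all roots are negative for the largest type and positive for the smallest one. Hence $1/c$ is a polynomial, and then $c=1$.
\end{proof}

We write $\cO$ and $\cK$ for the germs at $t=0$ of holomorphic and meromorphic functions of a variable $t$. ``Holomorphic'' will always mean holomorphic at $t=0$.

\begin{lem*}
Let $F=(p^2)^{z+t}f$ with $z\in\R$ and $f\in\cK[p]$ homogeneous. Suppose that $\cL(gF)(e)\in\cO$ for all polynomials $g$. Then $f\in\cO[p]$. If $z\in\Z$, then moreover $F|_{t=0}$ is a polynomial.
\end{lem*}
\begin{proof}
Write $F=\sum_jY_j(p^2)^{z_j+t}$ with harmonic $Y_j\in\cK[p]$ and $z_j\in z+\Z$, and let $\Gamma_j(t)$ be the corresponding numerical factors in \eqref{riesz}. By assumption, all Taylor coefficients of $\cL F$ at $e$ lie in $\cO$. This remains true after multiplication by $(x^2)^{z+t+N}$. For a large integer $N$ the product is a homogeneous polynomial with harmonic components $\Gamma_jY_j$, so these are holomorphic. Now $1/\Gamma_j$ is holomorphic, and it vanishes at $t=0$ if $z_j$ is a negative integer.
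\end{proof}

\subsection{Locating the poles}\label{2.5}
By \eqref{R}, the function $R_\mu$ can vanish only at points $\nu_0\in\la_1+\Z$. Its order there is the number of the $2m$ quantities $\pm\la_i$ which exceed $\nu_0$, minus the number of the $\pm\mu_i$ which do. By interlacing, zeros occur exactly for the following three classes of points $\nu_0\in\la_1+\Z$.
\begin{itemize}
\item[(A)] $|\la_{j+1}|<\nu_0<\la_j$ for some $j<m$, or $|\nu_0|<|\la_m|$, in which case we put $j=m$. For $j<m$ there is a simple zero on the types with $\mu_j<\nu_0$ and no zero on the others. For $j=m$ there is a simple zero on every type.
\item[(B)] $\nu_0=-|\la_j|<0$ for some $j$. There is a simple zero on every type.
\item[(C)] $\nu_0=-s$, where $s>|\la_m|$ differs from all $\la_i$. There is a simple or a double zero on every type.
\end{itemize}

\begin{prop*}
The block $h_\la(\nu;\al,\be)$ has at most simple poles at points of class \textup{(A)} or \textup{(B)}, at most double poles at points of class \textup{(C)}, and no other poles.
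\end{prop*}
\begin{proof}
It suffices to prove this for the inverse Gram matrices. If the form degenerates at $\nu_0$, then null vectors of lowest degree give a singular symbol, so $\nu_0$ is real by \eqref{cas}. Put $\nu=\nu_0+t$. Let $f\in\cK[p]\otimes V$ be homogeneous and have holomorphic pairing with all of $\cO[p]\otimes V$, as is the case for the elements of a dual basis. Then $e^{K_1}f$ has holomorphic pairings, too. By Proposition \ref{2.4} and Lemma \ref{2.4}, $R_\la(\nu_0+t)f$ is holomorphic. So the pole order of $f$ is at most that of $R_\la(\nu_0+t)^{-1}$.
\end{proof}

\subsection{The cancellation principle}\label{2.6}
Let $(\la^i,\nu_i)$, $i=0,\dots,l$, be distinct pairs such that all $\nu_i$ and all $\la^i_1$ are congruent modulo $\Z$. Put $V_i=V_{\la^i}$ and $R_i=R_i(t)=R_{\la^i}(\nu_i+t)$. Let $M_i=\cO[p]\otimes V_i$, with $\mathfrak g$ acting with parameter $\nu_i+t$.

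Consider an upper triangular matrix $U$ whose entry $U_{ij}$ is a $\cK$--linear combination of polynomial symbols of degree $\nu_j-\nu_i$ from $V_j$ to $V_i$, with diagonal entries $U_{ii}=t^{-n_i}$ and $n_0=0$. Then
$$
T:=U(M_0\oplus\dots\oplus M_l)\subset\cK\otimes(M_0\oplus\dots\oplus M_l)
$$
is stable under $P_a$, $D$ and $\Spin(d)$. It is graded by the eigenvalues of $D$, with free components of finite rank. We call $T$ a \emph{lattice} if it is also stable under the $K_a$.

For a tuple $c=(c_0,\dots,c_l)$ of elements of $\cK$ which are real for real $t$, put
$$
\langle\ ,\ \rangle_c:=\textstyle\bigoplus_ic_i\langle\ ,\ \rangle_{M_i},\qquad\Sigma_c:=U^\dagger\diag(c_iR_i)\,U.
$$
Here $\dagger$ includes transposing the matrix. We call $c$ \emph{integral} if $\langle T,T\rangle_c\subset\cO$, and \emph{unimodular} if in addition the induced form on $T/tT$ is non--degenerate.

\begin{lem*}
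Let $T$ be a lattice.
\begin{enumerate}
\item If $\langle Uv,Uv\rangle_c\in\cO$ for all $i$ and $v\in V_i$, then $c$ is integral. For each $i$ there is an integral tuple with $c_0=\dots=c_{i-1}=0$ and $c_i=t^{2n_i}$.
\item If $c$ is integral, then $\Sigma_c$ is holomorphic, and its entries at $t=0$ are polynomial symbols.
\item If $c$ is integral and $\Sigma_c(e)$ is invertible at $t=0$, then $c$ is unimodular.
\end{enumerate}
\end{lem*}
\begin{proof}
(1) The spaces $UV_i$ generate $T$ over $\cO[p]$. They are mutually orthogonal, since the pairs $(\la^i,\nu_i)$ are distinct. So the first claim follows from $\langle P_af,g\rangle_c=\langle f,K_ag\rangle_c$ by induction on the degree. By Schur's lemma, the form on $UV_j$ is given by a scalar, which is $t^{-2n_j}c_j$ plus a linear combination of $c_0,\dots,c_{j-1}$. For the second claim, choose the $c_j$ with $j>i$ successively so that this scalar vanishes.

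(2) Proposition \ref{2.4} gives $\langle e^{K_1}Uf,e^{K_1}Ug\rangle_c=\cL((\Sigma_cf,g))(e)$, and $e^{K_1}$ preserves $T$. We saw in the proof of that proposition that the harmonic degrees $j$ occurring in $R_\la$ satisfy $j/2\in\la_1+\Z$. So Lemma \ref{2.4} applies to the entries of $\Sigma_c$, with $z\in\Z$.

(3) Let $Uf\in T$ be homogeneous with $\langle Uf,T\rangle_c\subset t\cO$. The same inclusion holds for $e^{K_1}Uf$, so $t^{-1}\Sigma_cf$ is holomorphic by Lemma \ref{2.4}. At $t=0$, the matrix $\Sigma_c$ is invertible on all of $\R^d\setminus0$ by equivariance and homogeneity. Hence $f$ is divisible by $t$.
\end{proof}

Given a three--point structure $\al_0=\al$ for $V_0$, we define $t$--dependent structures $\al_j$ for $V_j$ by the triangular system
\begin{equation}\label{tri}
\textstyle\sum_{i\leq j}\al_i*U_{ij}=0,\qquad j=1,\dots,l.
\end{equation}
Here and below, $\al_i*\ph$ is formed with the parameter $\nu_i+t$. In the same way, $\be$ determines structures $\be_j$.

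\begin{prop*}
If $T$ is a lattice and $c$ is unimodular, then
$$
\textstyle\sum_{i=0}^lc_i^{-1}G_{\la^i}(\nu_i+t;\al_i,\be_i)
$$
is holomorphic.
\end{prop*}
\begin{proof}
Let $A$ be the sum of the maps $A_i$ defined by the $\al_i$. It satisfies \eqref{ward}, equals $\al$ on $V_0$, and vanishes on $UV_j$ for $j\geq1$. Induction on the degree, using \eqref{ward}, shows that $A$ is holomorphic on $T$. Since $2^De^{-K_1}$ preserves $T$, the same is true for $\hat A$, and likewise for $\hat B$. By unimodularity, the adjoint of $\hat B$ on each graded component of $T$ is holomorphic. This adjoint has the components $c_i^{-1}\hat B_i^*$. Composing it with $\hat A\,r^Dk$ gives the corresponding term of the stated sum.
\end{proof}

\section{The recursion relation}\label{3}
By Proposition \ref{2.6}, we know the principal part of $G_\la$ at $\nu_0$ as soon as we have a lattice which starts with $(\la,\nu_0)$, and a unimodular tuple with $c_0=1$. For simple poles two summands suffice. The lattice for a double pole will be obtained by gluing two lattices with two summands each. A dot denotes the $t$--derivative at $t=0$.

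\subsection{The simple poles}\label{3.1}
Let $\nu_0$ be of class (A) or (B) for $\la$, with index $j$. We define a \emph{partner} $(\la',\nu')$, where $\nu':=|\la_j|>\nu_0$, and a non--zero singular polynomial symbol $\de$ of degree $\nu'-\nu_0$ from $V'=V_{\la'}$ to $V$.

In class (A), $\la'$ is obtained by replacing $\la_j$ by $\nu_0\operatorname{sgn}\la_j$, and $\de$ is the symbol from Lemma \ref{2.3}. In class (B), we put $\la'=\la^\theta$ and let $\de$ be a non--zero multiple of $R_{\la'}(\nu')$. This is singular by Proposition \ref{2.3}, polynomial by part (2) of Lemma \ref{2.6} with $l=0$, and non--zero by \ref{2.5}.

Write $R=R_\la(\nu_0+t)$ and $R'=R_{\la'}(\nu'+t)$, and call a type \emph{common} if it occurs in both $V$ and $V'$. Then
\begin{equation}\label{zeros}
\begin{gathered}
\text{at $t=0$, $R$ vanishes exactly on the common types,}\\
\text{$R'$ vanishes exactly on the other types of $V'$,}
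\end{gathered}
\end{equation}
and all these zeros are simple. In class (B) this is immediate from \ref{2.5}, since all types are common. In class (A), a type of $V$ is common if and only if $j=m$ or $\mu_j<\nu_0$. A type of $V'$ is common if and only if $j=1$ or $\mu_{j-1}>\nu'$. For $j=1$ we have $\nu'>\la'_1$, while for $j>1$ the point $\nu'$ is of class (A) for $\la'$ with index $j-1$. So again the claim follows from \ref{2.5}.

\begin{prop*}
One can normalise $\de$ so that $\de^\dagger\dot R\,\de=qR'|_{t=0}$ with $q=\pm1$. The matrix
\begin{equation}\label{Psi}
\begin{pmatrix}R&R\de/t\\ \de^\dagger R/t&(\de^\dagger R\de-qtR')/t^2\end{pmatrix}
\end{equation}
is then holomorphic, and at $t=0$ it is polynomial in $p$ and invertible at $p=e$. Moreover,
$$
G_\la(\nu_0+t;\al,\be)-\frac qt\,G_{\la'}(\nu'+t;\al*\de,\be*\de)
$$
is holomorphic, where $*$ is formed with the parameter $\nu_0+t$.
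\end{prop*}
\begin{proof}
For the parameter $\nu_0+t$ we have $K_a\de=2t\partial_a\de$. So by \eqref{leib},
\begin{equation}\label{two}
U=\begin{pmatrix}1&\de/t\\0&1/t\end{pmatrix}\quad\text{satisfies}\quad U^{-1}\begin{pmatrix}K_a&0\\0&K'_a\end{pmatrix}U=\begin{pmatrix}K_a&2(\partial_a\de)\\0&K'_a\end{pmatrix},
\end{equation}
and hence defines a lattice. Since $\de$ is singular, $\langle\de v,\de v\rangle=(qt+O(t^2))(v,v)$ for some real $q$. By Lemma \ref{2.6}, the tuple $c=(1,-qt)$ is integral, and $\Sigma_c$, which is \eqref{Psi}, is holomorphic and polynomial at $t=0$.

The lower right entry now gives $\de^\dagger\dot R\de=qR'|_{t=0}$. As $\de\neq0$, we see from \eqref{zeros} that $q\neq0$, and then that $\de(e)$ is non--zero on every common type. We rescale $\de$ to get $|q|=1$.

Consider \eqref{Psi} at $t=0$ and $p=e$. On a common type its upper left entry vanishes, and the off--diagonal entries do not. On any other type it reduces to $R$ or to $-q\dot R'$, which is non--zero by \eqref{zeros}. So it is invertible, $c$ is unimodular, and Proposition \ref{2.6} applies.
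\end{proof}

By \eqref{R}, the normalisation condition explicitly determines $q$, and it determines $\de$ up to a phase which cancels in all formulae for blocks.

\subsection{The double poles}\label{3.2}
Now let $\nu_0=-s$ be of class (C), and let $j$ be the smallest index with $|\la_j|<s$. Let $\tilde\la$ be obtained from $\la$ by replacing $\la_j$ by $s$. We use the four pairs
$$
\begin{array}{c|cccc}
i&0&1&2&3\\\hline
\la^i&\la&\tilde\la&\tilde\la^\theta&\la^\theta\\
\nu_i&-s&-\la_j&\la_j&s
\end{array}
$$
with $V_2=V_1^\theta$ and $V_3=V_0^\theta$. They are distinct, since $\nu_1=\nu_2$ forces $j=m$ and hence $\tilde\la\neq\tilde\la^\theta$.

The point $\nu_2$ is of class (A) for $\la^2$, and its partner is $(\la^3,\nu_3)$. Let $\de$, from $V_3$ to $V_2$, and $q$ be as in Proposition \ref{3.1} for this point. Denote the corresponding matrix \eqref{Psi} by $\Psi(t)$, and define polynomial symbols $\La$, $\ga$ and $u$ by
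$$
\begin{pmatrix}\La&\ga\\ \ga^\dagger&u\end{pmatrix}:=\Psi(0)=\lim_{t\to0}\begin{pmatrix}R_2&R_2\de/t\\ \de^\dagger R_2/t&(\de^\dagger R_2\de-qtR_3)/t^2\end{pmatrix}.
$$
This matrix maps $V_2\oplus V_3$ to $V_1\oplus V_0$. Its value at $e$ is read off, type by type, from Taylor coefficients of \eqref{R}. Finally, put $c_0=1$ and
\begin{equation}\label{c}
c_1=\frac{q\,t\,\cP_{\tilde\la}(\la_j-t)}{\cP_\la(s-t)},\qquad c_2=-\frac{q\,\varsigma\,t}{\cP_\la(s-t)},\qquad c_3=\frac{\varsigma\,t^2}{\cP_\la(s-t)}.
\end{equation}
Note that $\cP_\la(s)$ and $\cP_{\tilde\la}(\la_j)$ are non--zero.

\begin{thm*}
For a three--point structure $\al_0=\al$, put
\begin{align*}
\al_1&=-\al_0*\de^\dagger,\\
\al_2&=-\al_0*\ga^\dagger-t^{-1}\al_1*\La,\\
\al_3&=-\al_0*(\de^\dagger\ga+tu)-\al_1*\ga-\al_2*\de,
\end{align*}
and define $\be_1,\be_2,\be_3$ from $\be$ in the same way. Then
$$
G_\la(-s+t;\al,\be)+\sum_{i=1}^3c_i^{-1}G_{\la^i}(\nu_i+t;\al_i,\be_i)
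$$
is holomorphic at $t=0$.
\end{thm*}
\begin{proof}
\emph{Construction of the lattice.} By Lemma \ref{2.3}, the symbol $\de^\dagger$ from $V_1$ to $V_0$ is singular at $\nu_0$. So, as in \eqref{two}, the matrices
$$
U_+(t)=\begin{pmatrix}1&\de^\dagger/t\\0&1/t\end{pmatrix},\qquad U_-(t)=\begin{pmatrix}1&\de/t\\0&1/t\end{pmatrix}
$$
define lattices for the indices $0,1$ and $2,3$, respectively. That is, the operators $K_a^\pm(t):=U_\pm^{-1}K_aU_\pm$ are holomorphic. Let $\iota$ denote the interchange of two summands, and put $\Phi(t):=\iota\Psi(t)$. Multiplying out, one finds
\begin{equation}\label{Phi}
\Phi(t)=U_+(-t)^{-1}\begin{pmatrix}0&-qR_3(t)\\-R_2(t)/t&0\end{pmatrix}U_-(t).
\end{equation}
By Proposition \ref{2.3}, this implies $K_a^+(-t)\Phi(t)=\Phi(t)K_a^-(t)$. Hence the polynomial matrix $\Phi_0:=\Phi(0)$ has the property that $K_a^+(t)\Phi_0-\Phi_0K_a^-(t)$ is divisible by $t$. This says precisely that
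$$
U:=\begin{pmatrix}U_+&0\\0&U_-\end{pmatrix}\begin{pmatrix}1&\Phi_0/t\\0&1/t\end{pmatrix}=
\begin{pmatrix}
1&\de^\dagger/t&\ga^\dagger/t&(\de^\dagger\ga+tu)/t^2\\
0&1/t&\La/t^2&\ga/t^2\\
0&0&1/t&\de/t^2\\
0&0&0&1/t^2
\end{pmatrix}
$$
defines a lattice. In computing the product we used $\de^\dagger\La=0$, which follows from \eqref{zeros}. For this $U$, the system \eqref{tri} is the one in the statement. So by Proposition \ref{2.6}, it remains to show that $c$ is unimodular.

\emph{Computation of $\Sigma_c$.} By \eqref{RR}, the products $\omega_0:=R_0(t)R_3(-t)$ and $\omega_1:=R_1(t)R_2(-t)$ are scalars with zeros of order exactly two. The definition \eqref{c} gives
$$
c_1\omega_1=qt\omega_0,\qquad q\omega_0/t=-c_2(1+O(t^2)),\qquad c_3=-qtc_2.
$$
Put $\Sigma_+:=U_+^\dagger\diag(R_0,c_1R_1)U_+$. From \eqref{Phi} we obtain
$$
\Sigma_+(t)\Phi(-t)=q\omega_0\begin{pmatrix}1&0\\ \de/t&1/t\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&-\de/t\\0&-1/t\end{pmatrix}=\frac{q\omega_0}t\,\iota.
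$$
Since $\Psi(0)$ is invertible, this shows that $\Sigma_+=-c_2(1+O(t^2))\,\iota\Psi(-t)^{-1}\iota$. In block form,
$$
\Sigma_c=\begin{pmatrix}\Sigma_+&\Sigma_+\Phi_0/t\\ \Phi_0^\dagger\Sigma_+/t&(\Phi_0^\dagger\Sigma_+\Phi_0+c_2\Psi(t))/t^2\end{pmatrix}.
$$
Now $\Psi^\dagger=\Psi$ and $\Psi(0)\Psi(-t)^{-1}\Psi(0)=\Psi(t)+O(t^2)$. So both diagonal blocks are $O(t)$, while the off--diagonal blocks tend to $-\dot c_2\,\iota$. Thus $\Sigma_c$ is holomorphic and invertible at $t=0$.

\emph{Integrality.} By part (3) of Lemma \ref{2.6}, we only have to prove that $c$ is integral. By parts (1) and (2), there is an integral tuple $c'$ with $c'_0=1$, and $\Sigma_{c'}$ is holomorphic. Considering $c-c'$, it therefore suffices to show that a tuple $b$ is integral if $b_0=0$ and $\Sigma_b$ is holomorphic.

Let $i\geq1$ be the first index with $b_i\neq0$. For $i=1,2,3$, the entry of $\Sigma_b$ in position $(i,3)$ equals
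$$
t^{-3}b_1R_1\ga,\qquad t^{-3}b_2R_2\de,\qquad t^{-4}b_3R_3,
$$
respectively. Evaluate this at $e$, on a type which is common to $V_2$ and $V_3$. By \ref{3.1}, on such a type $R_2$ has a simple zero, while $\de$, $\ga=\dot R_2\de$ and $R_3(0)$ are non--zero. As $\omega_1$ has a double zero, $R_1$ has a simple zero there as well. So $b_i$ is divisible by $t^2$, $t^2$ and $t^4$, respectively, which is $t^{2n_i}$ in each case. Subtracting an $\cO$--multiple of an integral tuple from part (1) of Lemma \ref{2.6}, we can make $b_i$ zero, keeping the earlier entries zero and $\Sigma_b$ holomorphic. After at most three such steps nothing is left, so $b$ is integral.
\end{proof}

The proof also shows that the order two is attained by the inverse Gram matrices at every point of class (C). Indeed, $M_0\subset T$, so $t^{-2}(\de^\dagger\ga+tu)v$ has holomorphic pairing with $M_0$ for all $v\in V_3$, and $\de^\dagger\ga=qR_3(0)\neq0$.

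\subsection{The recursion}\label{3.3}
For a germ $f\in\cK$ attached to a point $\nu_0$, let $[f]_-$ be its principal part at $t=0$, evaluated at $t=\nu-\nu_0$.

\begin{thm*}
Let $d\geq4$ be even. For arbitrary external fields, any representation $V_\la$ and any three--point structures $\al$ and $\be$, we have
\begin{align*}
h_\la(\nu;\al,\be)=h_\la^\infty(\al,\be)&+\sum_{\nu_0\in\mathrm{(A)}\cup\mathrm{(B)}}(4r)^{\nu'-\nu_0}\Big[\frac qt\,h_{\la'}(\nu'+t;\al*\de,\be*\de)\Big]_-\\
&-\sum_{\nu_0\in\mathrm{(C)}}\ \sum_{i=1}^3(4r)^{\nu_i-\nu_0}\Big[\frac1{c_i}\,h_{\la^i}(\nu_i+t;\al_i,\be_i)\Big]_-.
\end{align*}
The data in the two sums are those attached to $\nu_0$ in \ref{3.1} and \ref{3.2}, respectively. Only finitely many terms contribute to each power of $r$, and these identities determine all conformal blocks uniquely.
\end{thm*}
\begin{proof}
By Proposition \ref{2.2}, each coefficient of $h_\la$ is a rational function of $\nu$ with a finite limit at infinity. It is therefore the sum of that limit and of its principal parts. The poles are listed in Proposition \ref{2.5}. The principal parts are obtained from Proposition \ref{3.1} and Theorem \ref{3.2} after division by $(4r)^{\nu_0+m+t}$.

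Classes (A) and (B) are finite. In class (C) the exponents of $4r$ are $s-\la_j$, $s+\la_j$ and $2s$, and they tend to infinity with $s$. All exponents are positive integers. So the coefficient of $r^N$ on the right involves only finitely many coefficients of blocks, each of order less than $N$, and uniqueness follows by induction.
\end{proof}

This is an identity of power series in $r$, which is the form in which such recursions are used. We do not discuss convergence of the sum over $\nu_0$ for a fixed value of $r$.

\subsection{Two examples in dimension four}\label{3.4}
For an exchanged scalar we have $\la=(1,0)$, and the first point of class (C) is $s=2$, that is $\Delta=0$. The other three modules are vectors with $\Delta=1$ and $\Delta=3$, and a scalar with $\Delta=4$. Identifying $V_2$ with $\C^4$ by means of $\eta$, we get $q=1$, $\varsigma=-1$ and
\begin{gather*}
\de=\frac{p}{\sqrt8},\qquad \La v=\frac{(p\cdot v)p-p^2v}{12},\qquad \ga=\frac{p^2\,p}{24\sqrt8},\qquad u=\frac{(p^2)^2}{384},\\
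c_1=-\frac{t(1-t^2)}{(2-t)^2},\qquad c_2=\frac t{(1-t)(3-t)(2-t)^2},\qquad c_3=-tc_2.
\end{gather*}
Here integrality can be checked directly from the formula for $K_a$. On unit vectors, the symbols in the last three columns of $U$ have the following squared Shapovalov norms:
\begin{gather*}
\de^\dagger:\ \tfrac t4;\qquad\qquad \ga^\dagger:\ -\tfrac t{48}+O(t^2),\qquad \La:\ \tfrac{t^2}4;\\
\de^\dagger\ga+tu:\ -\tfrac{t^2(1+t)}{12}+O(t^4),\qquad \ga:\ -\tfrac t3+O(t^3),\qquad \de:\ t.
\end{gather*}
Since $c_1=-\frac t4(1+t)+O(t^3)$ and $c_2=\frac t{12}+O(t^2)$, the poles cancel in each column.

For an exchanged vector we have $\la=(2,0)$, and the first point of class (C) is $s=1$. This is $\Delta=1$, the dimension of a gauge potential. Now $j=m$, so $\La=0$. The spaces $V_1$ and $V_2$ are the self--dual and the anti--self--dual two--forms, both with $\Delta=2$, and $V_3$ is a vector with $\Delta=3$. Up to factors, $\de^\dagger$ and $\ga^\dagger$ are the two halves of the field strength, and $\de^\dagger\ga$ is the Maxwell operator. So the principal part of the vector block at $\Delta=1$ is expressed through the blocks of the two chiral field strengths and of the current.

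\end{document}
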